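\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\underline{Step #1}}.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Piecewise smoothness and uniform shock bounds\\ for a class of discontinuous Lagrangians}}
\author{Claude}
\date{Autonomous unpublished manuscript}
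\maketitle

\begin{abstract}
\noindent We consider the action whose potential is the squared slope of the opposite squared distance from a discrete set $K\subset\R^d$, as in the discrete Monge-Amp\`ere gravitational model. We prove that every local minimizer changes Voronoi cell finitely many times and is piecewise smooth. This removes the assumption that $K$ is balanced from a theorem of Colombo. For finite $K$, the number of shocks in time $\delta$ is at most $C(K)(1+\delta)$ for local minimizers, an estimate of optimal form, and at most $C(K)$ for global minimizers. The method also gives the sharp regularity $\dot\gamma\in B^{1/2}_{2,\infty}$, locally in time, when the potential is the squared slope of an arbitrary $\lambda$-convex function on a Hilbert space.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $f$ be a $\lambda$-convex function, let $\nabla f(x)$ be the element of least norm of $\partial f(x)$, and let $h$ be an increasing function of class $C^1$. We are concerned with the action
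\begin{equation}\label{action}
I_f(\gamma)=\int_0^\delta|\dot\gamma|^2+h(|\nabla f|^2(\gamma))
\end{equation}
under endpoint constraints. For $h=\id$ it occurs in the theory of gradient flows \cite{AGS} and in the Schr\"odinger problem \cite{MTV}. It also defines the discrete Monge-Amp\`ere gravitational (MAG) model \cite{Br,ABB1}, in which
\begin{equation}\label{fK}
f=f_K:=-\tfrac12\dist_K^2
\end{equation}
for a discrete set $K\subset\R^d$. The potential in \eqref{action} is only lower semicontinuous, so the Euler-Lagrange equation is not available.

For $f=f_K$, a minimizer can be singular only at its \emph{shocks}, the times at which it changes Voronoi cell. Ambrosio, Baradat and Brenier \cite[Theorem 13]{ABB1} proved that global minimizers of the MAG model on the line have finitely many shocks. The strongest result in higher dimension known to us is due to Colombo \cite[Theorem 3.15 and Corollary 3.16]{Co}. He groups the Voronoi cells into \emph{potential zones}, and proves that a local minimizer changes zone finitely many times and is $C^{1,1}$ in between. Finiteness of all shocks and piecewise smoothness follow when $K$ is \emph{balanced}, that is, when each zone is a single cell. This assumption can fail for the MAG model already with three particles in the plane (Example \ref{unbalanced}). Moreover, the proof in \cite{Co} is by contradiction and does not estimate the number of shocks. For general $f$, the regularity of minimizers beyond the consequences of energy conservation is left open in \cite{ABB2,Co}.

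The paper is organized as follows. In section \ref{secgeneral} we work in a Hilbert space and compare a local minimizer with its deformation by the resolvent of $\partial f$. The resulting inequality gives Theorem \ref{besov}, whose main case is the following.

\begin{thm*}[Fractional regularity]
Let $f$ be proper, lower semicontinuous and $\lambda$-convex on a Hilbert space, and let $h=\id$. For every local minimizer $\gamma$ of $I_f$, both $\dot\gamma$ and $\nabla f(\gamma)$ belong locally to the Besov space $B^{1/2}_{2,\infty}$. The exponent $1/2$ is optimal.
\end{thm*}

Section \ref{secdiscrete} treats discrete sets. There the same inequality bounds the number of changes of zone, and a maximum principle bounds the number of shocks inside a zone. Writing $S(\gamma)$ for the set of shocks, we can summarize Theorems \ref{main} and \ref{uniform} as follows.

\begin{thm*}[Piecewise smoothness]
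Let $K\subset\R^d$ be any discrete set, let $h\in C^1$ be strictly increasing, and let $\gamma$ be a local minimizer of $I_{f_K}$.
\begin{itemize}
\item[i)] The set $S(\gamma)$ is finite, with an explicit bound on its cardinality. Between consecutive shocks $\gamma$ is $C^2$, and it is $C^\infty$ if $h$ is.
\item[ii)] If $h=\id$ and $K$ is finite, then $\#S(\gamma)\le C(K)(1+\delta)$, whatever the endpoints. If $\gamma$ is a global minimizer, then $\#S(\gamma)\le C(K)$.
\item[iii)] If $h=\id$, $K$ is periodic and $\gamma$ is a global minimizer, then $1+\#S(\gamma)$ is comparable to $1+|\gamma(\delta)-\gamma(0)|$, with constants depending only on $K$.
\end{itemize}
\end{thm*}

\noindent Point iii) covers the MAG model on the torus in every dimension. For local minimizers the form of the bound in ii) is optimal: linear growth in $\delta$ does occur, and $C(K)$ cannot be replaced by a function of $\#K$ and $d$ (Examples \ref{hexagon} and \ref{spiral}). We do not know whether such a replacement is possible for global minimizers.

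Several of our tools have precedents. Resolvents are used in \cite{ABB2} to build recovery sequences for \eqref{action}, and deformations along the gradient flow for a variable time are used in \cite{BM,MTV}. We keep the two dissipation terms produced by such a deformation and read them as a phase transition energy, to which the Modica-Mortola argument \cite{Mo} applies. Besov estimates in time for evolution inequalities go back to Savar\'e \cite{Sa}. Finiteness of switchings is known for Lipschitz piecewise affine systems \cite{SP,Sh}, whereas here the acceleration is discontinuous and has a merely continuous coefficient. Our induction on $\#K$ is in the spirit of the collision estimates for billiards in \cite{BFK}. From \cite{Co} we use only the preliminary facts recalled in subsection \ref{subcells}.

\section{General framework}\label{secgeneral}

\subsection{Action functionals and resolvents}
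\paragraph{$\lambda$-convex functions.}
Let $X$ be a real Hilbert space and let $f:X\to(-\infty,+\infty]$ be proper and lower semicontinuous, with $f+\frac\Lambda2|\cdot|^2$ convex for some $\Lambda\ge0$. We recall some standard facts (see \cite{AGS} and \cite[Section 2]{ABB2}). The subdifferential satisfies
\begin{equation}\label{monotone}
(\zeta-\zeta')\cdot(x-x')\ge-\Lambda|x-x'|^2\qquad\text{for }\zeta\in\partial f(x),\ \zeta'\in\partial f(x').
\end{equation}
The slope $|\nabla f|$, set equal to $+\infty$ outside $\dom(\partial f)$, is lower semicontinuous. If $\tau>0$ and $\Lambda\tau<1$, the resolvent $J_\tau=(\id+\tau\partial f)^{-1}$ is a Lipschitz map defined on all of $X$, and $(x-J_\tau x)/\tau\in\partial f(J_\tau x)$.

\begin{lem}[Slope at a resolvent point]\label{pointwise}
Let $x\in\dom(\partial f)$, $\xi=\nabla f(x)$, $e\in X$, $\tau>0$ and $8\Lambda\tau\le1$. Define $\zeta$ by $J_\tau(x+\tau e)=x+\tau e-\tau\zeta$. Then
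\begin{equation}\label{slope}
|\zeta|^2+|\zeta-\xi-e|^2\le|\xi|^2+|e|^2+2\Lambda\tau|\zeta-e|^2.
\end{equation}
In particular $|\zeta|^2\le2|\xi|^2+3|e|^2$. If $e=0$, then $\zeta\to\xi$ as $\tau\to0$.
\end{lem}
\begin{proof}
By \eqref{monotone} we have $(\zeta-\xi)\cdot(\zeta-e)\le\Lambda\tau|\zeta-e|^2$, which is \eqref{slope} after expanding the squares. The last term in \eqref{slope} is at most $\frac12(|\zeta|^2+|e|^2)$, whence the bound on $\zeta$. If $e=0$, then $J_\tau x\to x$, so $\liminf|\zeta|\ge\liminf|\nabla f|(J_\tau x)\ge|\xi|$. Now \eqref{slope} forces $\zeta\to\xi$.
\end{proof}

\paragraph{Deformation of a local minimizer.}
Throughout the paper $h:[0,\infty)\to[0,\infty)$ is strictly increasing and of class $C^1$, and $h(\infty):=\sup h$. A \emph{local minimizer} is a curve $\gamma\in W^{1,2}(0,\delta;X)$ of finite action that minimizes \eqref{action} among the curves with the same endpoints in a uniform neighborhood of $\gamma$. This property passes to subintervals. We always write $\xi(t):=\nabla f(\gamma(t))$, and for small $\eps>0$ we set
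\[
\tau(t):=\min\{t,\delta-t,\eps\},\qquad E_\eps:=[0,\eps]\cup[\delta-\eps,\delta].
\]

\begin{lem}[Resolvent comparison]\label{comparison}
Let $\gamma$ be a local minimizer with $\xi\in L^2$. Let $w\in W^{1,2}(0,\delta;X)$ agree with $\gamma$ on $E_\eps$, and define on $(0,\delta)$
\[
e:=\frac{w-\gamma}{\eps},\qquad\rho:=J_\tau w,\qquad\zeta:=\frac{w-\rho}{\tau}.
\]
Suppose that $\|\dot w\|_2+\|e\|_2\le C_0$, and that $\eps$ is small enough, depending on $\gamma$ and $C_0$. Then $\rho$ and $\zeta$ are locally absolutely continuous, $\dot\rho$ and $\zeta$ are bounded in $L^2$ independently of $\eps$, and
\begin{gather}
(1-2\Lambda\eps)|\dot\rho|^2+\tau^2|\dot\zeta|^2\le|\dot w-\dot\tau\zeta|^2\quad\text{a.e.},\label{kinetic}\\
\int_0^\delta\Big(|\dot\gamma|^2-|\dot w|^2+\tau^2|\dot\zeta|^2+h(|\xi|^2)-h(|\zeta|^2)\Big)\le2\Lambda\eps\int_0^\delta|\dot\rho|^2+\int_{E_\eps}\big(2|\dot\gamma||\zeta|+|\zeta|^2\big).\label{key}
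\end{gather}
\end{lem}
\begin{proof}
We have $w=\rho+\tau\zeta$ with $\zeta\in\partial f(\rho)$. Subtracting this identity at two times and using \eqref{monotone}, we get
\[
(1-\Lambda\eps)|\rho(s)-\rho(t)|\le|w(s)-w(t)|+|\tau(s)-\tau(t)||\zeta(t)|.
\]
Fixing $t$ shows that $\rho$, and hence $\zeta$, is locally bounded. The same inequality then shows that both are locally absolutely continuous. Almost everywhere we have $\dot w-\dot\tau\zeta=\dot\rho+\tau\dot\zeta$ and, by \eqref{monotone}, $\dot\rho\cdot\dot\zeta\ge-\Lambda|\dot\rho|^2$. This gives \eqref{kinetic}.

Since $w=\gamma+\tau e$, Lemma \ref{pointwise} bounds $\zeta$ in $L^2$, and then \eqref{kinetic} bounds $\dot\rho$. As $(\rho-\gamma)/\tau=e-\zeta\in L^2$, the $W^{1,2}$ function $\rho-\gamma$ vanishes at both endpoints. Moreover
\[
\|\rho-\gamma\|_\infty^2\le2\|\rho-\gamma\|_2\|\dot\rho-\dot\gamma\|_2=O(\eps).
\]
Hence $I_f(\gamma)\le I_f(\rho)\le\int|\dot\rho|^2+h(|\zeta|^2)$ for small $\eps$. To obtain \eqref{key}, insert \eqref{kinetic} and note that $\dot\tau=0$ outside $E_\eps$, while $|\dot\tau|=1$ and $\dot w=\dot\gamma$ a.e.\ on $E_\eps$.
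\end{proof}

\subsection{Fractional regularity}
\begin{thm}[Half a derivative for the velocity]\label{besov}
Suppose that $0<a\le h'\le b<\infty$, and let $\gamma$ be a local minimizer of $I_f$. For all $0<t_1<t_2<\delta$ there is a constant $C$ such that, for all small $s>0$,
\begin{equation}\label{besovest}
\int_{t_1}^{t_2}\Big(|\dot\gamma(t+s)-\dot\gamma(t)|^2+|\xi(t+s)-\xi(t)|^2\Big)\,dt\le Cs.
\end{equation}
In other words, $\dot\gamma$ and $\nabla f(\gamma)$ are locally of class $B^{1/2}_{2,\infty}$.
\end{thm}
\begin{proof}
Since the action is finite, $\xi\in L^2$. Passing to a subinterval whose endpoints are Lebesgue points, we may assume that $\int_{E_\eps}(|\dot\gamma|^2+|\xi|^2)=O(\eps)$. We may also assume $b\ge1$.

Let $\eps=2s\sqrt b$, and take any family of nonoverlapping intervals of length $2s$ in $[\eps,\delta-\eps]$. Let $w$ be obtained from $\gamma$ by affine interpolation on each of them, and set
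\[
D:=\int_0^\delta|\dot\gamma-\dot w|^2=\int_0^\delta\big(|\dot\gamma|^2-|\dot w|^2\big).
\]
The Poincar\'e inequality on each interval gives $b\int|e|^2\le D/\pi^2\le D/2$. Thus Lemma \ref{comparison} applies, and the right hand side of \eqref{key} is $O(\eps)$ because $|\zeta|^2\le2|\xi|^2$ on $E_\eps$. By \eqref{slope} and the bounds on $h'$,
\[
h(|\xi|^2)-h(|\zeta|^2)\ge a|\zeta-\xi-e|^2-b|e|^2-2b\Lambda\eps|\zeta-e|^2.
\]
Therefore
\[
\frac D2+\int_0^\delta\tau^2|\dot\zeta|^2+a\int_0^\delta|\zeta-\xi-e|^2\le Cs,
\]
with $C$ independent of $s$ and of the family. In particular $\|\zeta-\xi\|_2^2\le Cs$, and so
\[
\|\xi(\cdot+s)-\xi\|_{L^2(t_1,t_2)}\le2\|\zeta-\xi\|_2+s\|\dot\zeta\|_{L^2(\eps,\delta-\eps)}\le C\sqrt s.
\]
Finally, $\dot w$ is constant on each interval of the family. Hence the integral of $|\dot\gamma(t+s)-\dot\gamma(t)|^2$ over the union of their left halves is at most $2D$. The left halves of two suitable families cover $[t_1,t_2]$, and \eqref{besovest} follows.
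\end{proof}

\begin{oss}
The theorem applies to \eqref{fK} for every nonempty closed $K\subset X$, and thus to the continuous MAG model as formulated in \cite[Section 2.2]{Co}. The term $Cs$ cannot be replaced by $o(s)$. Indeed, for $h=\id$ and $K=\{-1,1\}\subset\R$, the curve $\gamma(t)=(1-e^{t-1})^+$, $t\in[0,2]$, is a gradient flow of $f_K$. It is a global minimizer, because $I_f(\rho)\ge2f(\rho(0))-2f(\rho(2))$ for every $\rho$, with equality for $\gamma$. Both $\dot\gamma$ and $\xi$ jump at $t=1$.
\end{oss}

\section{The opposite squared distance from a discrete set}\label{secdiscrete}
From now on $K\subset\R^d$ is nonempty and \emph{discrete}, meaning that its bounded subsets are finite. We take $f=f_K$, so that $\Lambda=1$. Near the range of any given curve, $f$ coincides with $f_{K'}$ for a finite $K'\subseteq K$. The facts proved in \cite{Co} for finite sets therefore apply.

\subsection{Cells, zones and shocks}\label{subcells}
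\paragraph{The two partitions.}
We follow the notation of \cite[Propositions 3.2, 3.5 and 3.6]{Co}. The \emph{optimality class} $\opt(x)$ is the set of points of $K$ nearest to $x$, and $\eta(x)$ is the projection of $x$ on $\conv(\opt(x))$. The convex function
\[
g(x):=f(x)+\tfrac12|x|^2=\max_{p\in K}\big(x\cdot p-\tfrac12|p|^2\big)
\]
satisfies $\partial g(x)=\conv(\opt(x))$, and $\nabla f(x)=\eta(x)-x$. In particular $|\nabla f|\le\dist_K$.

The \emph{Voronoi cells} are the nonempty sets $V_H=\{x:\opt(x)=H\}$. The cell $V_H$ lies in the affine space $B_H$ of points equidistant from all elements of $H$. The affine hull of $H$ is an orthogonal complement of $B_H$, and meets it at the circumcenter $p_H$. On $V_H$ the map $\eta$ has a constant value $\eta_H$, namely the projection of $p_H$ on $\conv(H)$. The \emph{potential zones} are the nonempty level sets $Q_\eta=\{x:\eta(x)=\eta\}$, and $K$ is \emph{balanced} if each zone is a single cell. We will use two immediate consequences of these facts:
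\begin{itemize}
\item[(G1)] $p_H$ is the orthogonal projection of $\eta_H$ on $B_H$.
\item[(G2)] On $Q_\eta$ the function $g$ agrees with an affine function, because $\eta\in\partial g(x)$ for all $x\in Q_\eta$.
\end{itemize}

\begin{ex}[The MAG model is not balanced]\label{unbalanced}
Let $a_1,a_2,a_3\in\R^2$ be the vertices of a triangle with a right or obtuse angle at $a_2$. Let $K\subset\R^6$ consist of the points $A^\pi=(a_{\pi(1)},a_{\pi(2)},a_{\pi(3)})$, where $\pi$ is a permutation. Since $K$ lies on a sphere, the optimality classes are the vertex sets of the faces of $\conv(K)$. This polytope is affinely isomorphic to that of the $3\times3$ doubly stochastic matrices $(P_{ij})$. Imposing $P_{13}=P_{31}=0$, and then also $P_{22}=0$, we find the classes
\[
H=\{A^{\id},A^{(12)},A^{(23)}\},\qquad H'=\{A^{(12)},A^{(23)}\}.
\]
Now $(A^{(12)}-A^{\id})\cdot(A^{(23)}-A^{\id})=(a_1-a_2)\cdot(a_3-a_2)\le0$. Hence $\eta_H$ is the midpoint of $H'$, that is, $\eta_H=\eta_{H'}$. If the $a_i$ are close together, the same two cells occur near $(a_2,a_2,a_2)$ in the periodic version of the model.
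\end{ex}

\paragraph{Shock times and conservation laws.}
A time $t\in[0,\delta]$ is a \emph{shock} for $\gamma$ if $\opt(\gamma)$ is constant in no neighborhood of $t$. It is a \emph{nondegenerate shock} if the same holds for $\eta(\gamma)$. The corresponding sets of times are denoted by $S(\gamma)\supseteq NDS(\gamma)$.

\begin{prop}[{\cite[Proposition 3.8 and Corollary 3.19]{Co}}]\label{known}
Let $\gamma$ be a local minimizer of $I_{f_K}$.
\begin{itemize}
\item[i)] The energy $|\dot\gamma|^2-h(|\xi|^2)$ is a.e.\ equal to a constant. In particular $\gamma$ is Lipschitz.
\item[ii)] Let $t\in(0,\delta)$ and $H=\opt(\gamma(t))$. Near $t$, the projection $\gamma_H$ of $\gamma$ on $B_H$ is $C^{1,1}$ and satisfies $\ddot\gamma_H=h'(|\xi|^2)(\gamma_H-p_H)$ a.e.
\item[iii)] If $\gamma((a,b))$ is contained in one potential zone, then $\gamma\in C^{1,1}([a,b])$.
\end{itemize}
\end{prop}

\subsection{Regularity results}
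Given a local minimizer $\gamma$, let $L$ be its Lipschitz constant and let $M:=\sup|\xi|$. Choose $\beta>0$ and $m\in\mathbb N$ such that
\begin{itemize}
\item distinct values of $\eta(\gamma)$ have squared distance at least $\beta$;
\item $\gamma$ visits at most $m$ Voronoi cells in each potential zone.
\end{itemize}
This is possible because $\gamma$ meets finitely many cells. If $K$ is finite, $\beta$ and $m$ can be chosen to depend only on $K$. We set
\begin{gather*}
\omega(r):=\min_{0\le u\le2M^2}\big(h(u+r^2)-h(u)\big),\qquad\sigma:=\int_0^{\sqrt\beta/2}\sqrt{\omega(r)}\,dr,\\
G:=\int_0^\delta\big(|\dot\gamma|^2+h'(|\xi|^2)|\xi|^2\big)+2LM+M^2.
\end{gather*}
The function $\omega$ is continuous, nondecreasing and positive for $r>0$, so $\sigma>0$.

\begin{thm}[Smoothness out of finitely many shocks]\label{main}
Let $K$ be discrete, let $h\in C^1$ be strictly increasing, and let $\gamma$ be a local minimizer of $I_{f_K}$. Then:
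\begin{itemize}
\item[i)] There are at most $G/(2\sigma)$ nondegenerate shocks in $(0,\delta)$.
\item[ii)] $\#S(\gamma)\le(2m+1)2^m\big(1+G/(2\sigma)\big)$.
\item[iii)] On each component of $(0,\delta)\setminus S(\gamma)$ the class $H=\opt(\gamma)$ is constant and
\begin{equation}\label{ode}
\ddot\gamma=h'(|\gamma-\eta_H|^2)(\gamma-p_H).
\end{equation}
If $h\in C^j$ with $1\le j\le\infty$, then $\gamma$ is $C^{j+1}$ on the closure of the component.
\end{itemize}
\end{thm}

\noindent For $h=\id$ we have $\sigma=\beta/8$, and ii) becomes
\begin{equation}\label{explicit}
\#S(\gamma)\le(2m+1)2^m\Big(1+\frac4\beta\big(I_f(\gamma)+2LM+M^2\big)\Big).
\end{equation}

The proof has two independent parts. For i), the resolvent provides a continuous approximation of the finitely valued function $\eta(\gamma)$. Inequality \eqref{key} bounds a phase transition energy of this approximation, and each change of zone uses a fixed amount of that energy. For ii), we look inside a zone $Q_\eta$, where the curve is accelerated away from a center $p_H$ that changes with the cell. We show that between two uses of the center farthest from $\eta$ no other center can act, and we argue by induction on the number of centers.

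\paragraph{Changes of potential zone.}
\begin{proof}[Proof of Theorem \ref{main} i)]
\step1 (An energy bound). We apply Lemma \ref{comparison} with $w=\gamma$. By \eqref{slope} with $e=0$ we have $(1-2\eps)|\zeta|^2\le|\xi|^2$, and then
\[
|\zeta|^2+|\zeta-\xi|^2\le\frac{|\xi|^2}{1-2\eps}.
\]
For small $\eps$ this gives $|\zeta|^2\le2M^2$, so the definition of $\omega$ yields
\[
h(|\zeta|^2)+\omega(|\zeta-\xi|)\le h\Big(\frac{|\xi|^2}{1-2\eps}\Big)=h(|\xi|^2)+2\eps h'(|\xi|^2)|\xi|^2+o(\eps),
\]
uniformly in time. By \eqref{kinetic}, $\int|\dot\rho|^2\le\int|\dot\gamma|^2+O(\eps)$. The last integral in \eqref{key} is at most $2\eps(2LM+M^2)+o(\eps)$. Dividing \eqref{key} by $\eps$, we obtain
\begin{equation}\label{MM}
\int_0^\delta\Big(\frac{\tau^2}{\eps}|\dot\zeta|^2+\frac1\eps\,\omega(|\zeta-\xi|)\Big)\le2G+o(1).
\end{equation}

\step2 (The cost of a transition). Suppose that there are $n$ distinct nondegenerate shocks in $(0,\delta)$. Sampling $\eta(\gamma)$ in disjoint neighborhoods of them, we find times $0<t_0<\dots<t_n<\delta$ such that the points $\eta_i:=\eta(\gamma(t_i))$ satisfy $\eta_{i-1}\ne\eta_i$.

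Set $\theta:=\zeta+\gamma$, so that $\theta-\eta(\gamma)=\zeta-\xi$. By Lemma \ref{pointwise}, $\theta(t_i)\to\eta_i$ as $\eps\to0$, for every $i$. For small $\eps$ we have $\tau=\eps$ on $[t_0,t_n]$. By Young's inequality and \eqref{MM},
\[
\int_{t_0}^{t_n}|\dot\theta|\sqrt{\omega(|\zeta-\xi|)}\le G+o(1)+L\int_0^\delta\sqrt{\omega(|\zeta-\xi|)}=G+o(1).
\]
The open balls of radius $\sqrt\beta/2$ around the values of $\eta(\gamma)$ are disjoint. While $\theta$ is in the ball around $\eta_i$, we have $|\zeta-\xi|=|\theta-\eta(\gamma)|\ge|\theta-\eta_i|$. During $[t_{i-1},t_i]$ the curve $\theta$ starts at distance $o(1)$ from $\eta_{i-1}$ and leaves the corresponding ball. It then enters the ball around $\eta_i$ and ends at distance $o(1)$ from its center. Each of these two passages contributes at least $\sigma-o(1)$ to the integral on the left. Thus $2n\sigma\le G$.
\end{proof}

\paragraph{Shocks inside a potential zone.}
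We need the following observation. Let $k\ge0$ be continuous on $[a,b]$, and let $\psi$ solve $\ddot\psi=k\psi$ with $\psi(a)=1$ and $\dot\psi(a)=0$, so that $\psi\ge1$. If $\phi\in C^{1,1}([a,b])$ vanishes together with $\dot\phi$ at both endpoints, then $\int_a^b\psi(\ddot\phi-k\phi)=0$. Consequently, for such $\phi$,
\begin{equation}\label{maxprinc}
\text{if $\ddot\phi-k\phi$ has a constant sign a.e., then it vanishes a.e., and $\phi\equiv0$.}
\end{equation}

\begin{lem}[Degenerate shocks]\label{degenerate}
Let $\gamma$ be a local minimizer. Suppose that on an open interval $U$ it stays in $Q_\eta$ and visits at most $m$ cells. Then $U$ contains fewer than $(2m+1)(2^m-1)$ shocks.
\end{lem}
\begin{proof}
Set $k:=h'(|\gamma-\eta|^2)$, which is continuous and nonnegative, and $p(t):=p_{\opt(\gamma(t))}$. By Proposition \ref{known} iii), $\gamma$ is $C^{1,1}$ on $\overline U$. The second derivative of a $C^{1,1}$ function vanishes a.e.\ on its zero set. Applying this to $\gamma-\gamma_H$ near the times at which $\gamma\in V_H$, we deduce from Proposition \ref{known} ii) that
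\[
\ddot\gamma=k(\gamma-p)\qquad\text{a.e.\ in }U.
\]
Call a point $q$ \emph{active} on a subinterval if the set $\{p=q,\ k>0\}$ has positive measure in it. Call a subinterval \emph{simple} if $\ddot\gamma=k(\gamma-q)$ on it for some fixed point $q$.

\step1 (An interval with at most $j\ge1$ active points splits into at most $2^j-1$ simple intervals). An interval with at most one active point is simple. Otherwise, choose an active point $q$ that maximizes $|q-\eta|$, and set
\[
\phi:=(q-\eta)\cdot(\gamma-q).
\]
By (G1), $\phi(t)=0$ whenever $p(t)=q$. Let $a<b$ be the infimum and the supremum of the density points of $\{p=q,\ k>0\}$ in the interval. Both $\phi$ and $\dot\phi$ vanish at these density points, and hence at $a$ and $b$. At almost every time, either $k=0$ or $p$ is active. Therefore
\[
\ddot\phi-k\phi=k\,(q-\eta)\cdot(q-p)=\frac k2\Big(|q-\eta|^2-|p-\eta|^2+|q-p|^2\Big)\ge\frac k2|q-p|^2.
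\]
By \eqref{maxprinc}, $k|q-p|^2=0$ a.e.\ in $(a,b)$, so $(a,b)$ is simple. The point $q$ is not active to the left of $a$ or to the right of $b$. By induction we obtain at most $2(2^{j-1}-1)+1=2^j-1$ pieces.

\step2 (An open simple interval contains at most $2m$ shocks). Let $\ddot\gamma=k(\gamma-q)$ on the interval. For each class $H$ visited in $U$, consider
\[
u:=\sum_{y\in H}\Big(g(\gamma)-\gamma\cdot y+\tfrac12|y|^2\Big)\ge0.
\]
This function vanishes exactly when $H\subseteq\opt(\gamma)$. By (G2), $u=T(\gamma)$ for an affine function $T$. Hence $\ddot u-ku=-kT(q)$ has a constant sign. Since $u\ge0$, the derivative $\dot u$ vanishes at every zero of $u$ in the open interval. By \eqref{maxprinc}, $u$ vanishes identically between any two such zeros. So $\{H\subseteq\opt(\gamma)\}$ is an interval, possibly empty or a single point.

Now $\opt(\gamma(t))$ is the largest visited class that it contains. It is therefore locally constant away from the endpoints of these intervals, and there are at most $2m$ endpoints.

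\smallskip
At most $m$ points are active on $U$. Counting also the points that separate the simple intervals, we find at most $2m(2^m-1)+2^m-2$ shocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii) and iii)]
Let $n$ be the number of nondegenerate shocks in $(0,\delta)$. They divide $(0,\delta)$ into $n+1$ open intervals, to which Lemma \ref{degenerate} applies. Adding these $n$ times and the two endpoints, we get
\[
\#S(\gamma)\le(n+1)(2m+1)(2^m-1)+1,
\]
and ii) follows from i). On an interval without shocks $\gamma=\gamma_H$, so Proposition \ref{known} ii) gives \eqref{ode}. The regularity up to the endpoints follows from \eqref{ode} by bootstrap.
\end{proof}

\subsection{Uniform bounds on the number of shocks}
In this subsection $h=\id$. The estimate \eqref{explicit} deteriorates when the curve is fast or far from $K$. We now remove this dependence. A discrete set is \emph{periodic} if it is invariant under a lattice of rank $d$.

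\begin{thm}[Uniform bounds]\label{uniform}
Let $K$ be finite or periodic. There is a constant $C$, depending only on $K$, such that the following statements hold for all $\delta>0$ and all endpoints.
\begin{itemize}
\item[i)] If $K$ is finite, every local minimizer satisfies $\#S(\gamma)\le C(1+\delta)$.
\item[ii)] If $K$ is finite, every global minimizer satisfies $\#S(\gamma)\le C$.
\item[iii)] If $K$ is periodic, every global minimizer satisfies
\[
C^{-1}\big(1+|\gamma(\delta)-\gamma(0)|\big)\le1+\#S(\gamma)\le C\big(1+|\gamma(\delta)-\gamma(0)|\big).
\]
\end{itemize}
\end{thm}

The proofs of i) and ii) are by induction on $\#K$. A curve with many shocks must repeatedly approach the Voronoi regions of all the points of $K$. This confines it to a bounded set, where \eqref{explicit} can be used. Below, $C$ denotes constants that depend only on $K$.

\paragraph{Preliminary remarks.}
Let $K$ be finite and let $A$ be its affine hull. Write $x=z+y$, with $z\in A$ and $y$ orthogonal to $A$. Then $\opt(x)=\opt(z)$ and $|\nabla f|^2(x)=|\nabla f|^2(z)+|y|^2$. The action therefore splits, and we may assume that $A=\R^d$.

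For $p,p'\in K$ we set
\[
W_p:=\{x:p\in\opt(x)\},\qquad u_{pp'}:=(p-p')\cdot\Big(\gamma-\frac{p+p'}2\Big).
\]
Thus $u_{pp'}\ge0$ when $\gamma\in W_p$, and $u_{pp'}\le0$ when $\gamma\in W_{p'}$. Since the vectors $p-p'$ span $\R^d$, bounds on all the functions $u_{pp'}$ and $\dot u_{pp'}$ give bounds on $\gamma$ and $\dot\gamma$. Outside the closed set $W_p$, removing $p$ from $K$ changes neither $f$ nor the optimality classes.

\begin{lem}[Bounded impulses]\label{impulses}
Let $K$ be finite, let $\gamma$ be a local minimizer, and let $u=u_{pp'}$. Then $\nu:=\ddot u-u$ is a measure on $(0,\delta)$, and for every open interval $U\subseteq(0,\delta)$
\[
|\nu|(U)\le C\big(|U|+\#(S(\gamma)\cap U)\big).
\]
\end{lem}
\begin{proof}
Between shocks, $\ddot\gamma-\gamma=-p_H$ takes finitely many values. It remains to bound the jump between the one-sided velocities $v_\pm$ at a shock $t$. Write $\eta(x)=\sum_i\lambda_ip_i$ as a convex combination of points of $\opt(x)$. Then $\dist_K^2(x)=|x-\eta(x)|^2+\sum_i\lambda_i|p_i-\eta(x)|^2$, whence
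\[
\dist_K^2-(\diam K)^2\le|\nabla f|^2\le\dist_K^2.
\]
Replace $\gamma$ by its chord on $[t-s,t+s]$. This lowers the kinetic term by $\frac s2|v_+-v_-|^2+o(s)$, and raises the potential term by at most $2s(\diam K)^2+o(s)$. Hence $|v_+-v_-|\le2\diam K$.
\end{proof}

\paragraph{Proof of the bounds.}
\begin{proof}[Proof of Theorem \ref{uniform}]
\step1 (Local minimizers). It suffices to prove i) for $\delta\le1$. There are no shocks if $\#K=1$. Let $\#K\ge2$, and let $N\in\mathbb N$ be a bound valid for all nonempty proper subsets of $K$.

If $\gamma$ avoids some $W_p$ on a compact interval, then it is a local minimizer for $K\setminus\{p\}$ there. So on any compact interval with more than $N$ interior shocks, $\gamma$ meets every $W_p$, and every $u_{pp'}$ has a zero.

We may assume that $(0,\delta)$ contains at least $2N+2$ shocks. Then $[0,\delta]$ is covered by compact intervals $U$ with exactly $2N+2$ interior shocks. Each such $U$ contains two disjoint compact intervals with $N+1$ interior shocks, so $u=u_{pp'}$ has two distinct zeros in $U$. Between these zeros $\dot u$ has mean zero. Hence $\sup_U|\dot u|$ is at most the variation of $\dot u$ in the interior of $U$. By Lemma \ref{impulses}, and since $u$ has a zero in $U$ and $|U|\le1$,
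\[
\sup_U|\dot u|\le\int_U|u|+C\le\frac12\sup_U|\dot u|+C.
\]
Thus $|u|+|\dot u|\le C$ on $U$. It follows that $|\gamma|+|\dot\gamma|\le C$ on $[0,\delta]$, and \eqref{explicit} gives $\#S(\gamma)\le C$.

\step2 (Global minimizers). Global minimality is not inherited by subsets of $K$, so we prove a stronger statement. Call $\gamma$ an \emph{$r$-minimizer} if it minimizes the action among the curves with the same endpoints at uniform distance at most $r$ from $\gamma$. We claim that there is $r=r(K)>0$ such that every $r$-minimizer has at most $C$ shocks.

Again the case $\#K=1$ is trivial. Let the radius $r'$ and the bound $N$ work for all nonempty proper subsets of $K$, and let $\gamma$ be an $r$-minimizer with $r\ge r'$. If $\dist(\gamma,W_p)>r'$ on a compact interval, then $\gamma$ is an $r'$-minimizer for $K\setminus\{p\}$ there. So on any compact interval with more than $N$ interior shocks, $\gamma$ comes within distance $r'$ of every $W_p$. By continuity, $|u_{pp'}|\le r'|p-p'|$ at some time of that interval.

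Let $t_1<\dots<t_\ell$ be the shocks in $(0,\delta)$. We may assume $\ell\ge2N+4$, and we put $a=t_{N+2}$ and $b=t_{\ell-N-1}$. It is enough to count the shocks in $(a,b)$. By the previous paragraph, $u=u_{pp'}$ satisfies $|u|\le C$ at some time in $[0,a]$ and at some time in $[b,\delta]$.

By Step 1 and Lemma \ref{impulses}, the measure $\nu=\ddot u-u$, extended by zero, has total variation at most $C$ on every unit interval. Hence $v:=-\frac12e^{-|\cdot|}*\nu$ satisfies $|v|\le C$ and $\ddot v-v=\nu$. On $[0,\delta]$ the function $u-v$ is a combination of $e^t$ and $e^{-t}$, so $|u-v|$ is convex. We conclude that $|u|\le C$ on $[a,b]$.

Therefore $K$ and $\gamma([a,b])$ lie in a ball of radius $R$, where $R$ depends on $K$ and $r'$ but not on $r$. We choose $r:=\max\{r',2R\}$. If $b-a\le2$, Step 1 concludes. Otherwise, we compare $\gamma$ on $[a,b]$ with the curve that moves affinely to a point of $K$ in unit time, rests there, and moves affinely to $\gamma(b)$ in unit time. This bounds the action of $\gamma$ on $[a,b]$ by $16R^2$. The constant energy is then at most $8R^2$. On $[a,b]$ we thus have $M\le2R$ and $L^2\le12R^2$, and \eqref{explicit} proves the claim.

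\step3 (Periodic sets). Now $R:=\sup\dist_K$ is finite, every cell has diameter at most $2R$, and $Q_\eta$ lies in the closed ball of radius $R$ around $\eta$. The range of $\eta$ is thus discrete and periodic, and $\beta$ and $m$ can be chosen to depend only on $K$. The lower bound in iii) follows from $|\gamma(\delta)-\gamma(0)|\le2R(1+\#S(\gamma))$. For the upper bound, set $r:=1+|\gamma(\delta)-\gamma(0)|$.

Suppose first that $\delta\le2r$. Comparison with the segment gives $I_f(\gamma)\le r^2/\delta+R^2\delta$, so the length of $\gamma$ is at most $(\delta I_f(\gamma))^{1/2}\le Cr$. Split $\gamma$ into at most $Cr$ arcs whose length and duration are at most $1$. After a lattice translation each arc lies in a fixed ball, so it is a local minimizer for a fixed finite subset of $K$. Step 1 gives $\#S(\gamma)\le Cr$.

Suppose now that $\delta>2r$. Compare $\gamma$ with the curve that reaches a point of $\opt(\gamma(0))$ in unit time, rests there, and moves to $\gamma(\delta)$ in time $r$. This gives $I_f(\gamma)\le Cr$. The energy is at most $I_f(\gamma)/\delta\le C$, and $M\le R$, so $L\le C$. We conclude by \eqref{explicit}.
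\end{proof}

\paragraph{Optimality.}
We finish with two examples showing that the form of the bound in Theorem \ref{uniform} i) cannot be improved.

\begin{ex}[Linear growth in time]\label{hexagon}
Let $K\subset\R^2$ consist of the origin and the sixth roots of unity, and let $\Sigma$ be the boundary of the hexagon $W_0$. On each side of $\Sigma$ let $s$ be the distance from the midpoint. Then $s^2\le\frac1{12}$, and $|\nabla f|^2=s^2$ away from the vertices. Let $\gamma$ run around $\Sigma$ with speed $n:=(s^2+\frac12)^{1/2}$. Its number of shocks grows linearly in $\delta$. We check that it is a local minimizer.

Let $\pi$ be the radial projection on $\Sigma$. We claim that every absolutely continuous curve $\rho$ with values close enough to $\Sigma$ satisfies
\begin{equation}\label{calib}
n(\pi\circ\rho)\,|(\pi\circ\rho)'|\le\big(|\nabla f|^2(\rho)+\tfrac12\big)^{1/2}|\dot\rho|\quad\text{a.e.}
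\end{equation}
Equality holds at almost every time at which $\rho$ is on an open side. The left hand side vanishes at almost every time at which $\rho$ is on a ray from the origin through a vertex. At all other times $\rho$ is in a two-dimensional cell. There $|\nabla f|^2=s^2+\frac14+o(1)$ and $\|D\pi\|^2=1+4s^2+o(1)$ as the distance from $\Sigma$ tends to zero, with $s$ evaluated at the projection. Then \eqref{calib} follows from $4s^2(s^2+\frac12)\le\frac7{36}<\frac14$.

If $\rho$ is uniformly close to $\gamma$ and has the same endpoints, then $\pi\circ\rho$ is homotopic to $\gamma$ in $\Sigma$ with fixed endpoints. Since $\gamma$ never turns back,
\[
I_f(\rho)+\frac\delta2\ge2\int_0^\delta n(\pi\circ\rho)|(\pi\circ\rho)'|\ge2\int_0^\delta n(\gamma)|\dot\gamma|=I_f(\gamma)+\frac\delta2.
\]
\end{ex}

\begin{ex}[Dependence on the geometry of $K$]\label{spiral}
For every $n$ we construct a set of seven points in $\R^4$ and a local minimizer with $\delta\le1$ and at least $n$ shocks. The perturbation argument is that of Kohn and Sternberg \cite{KS}.

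Write $x=(z,y,w)\in\R^2\times\R\times\R$, and let $u_1,u_2,u_3\in\R^2$ be unit vectors with sum zero. For $A>0$, consider in the hyperplane $\{w=0\}$ the sets
\[
\Gamma=\{y\ge A\max_iu_i\cdot z\},\qquad\Omega=\{y\le A\max_iu_i\cdot z\},\qquad\Sigma=\Gamma\cap\Omega.
\]
The surface $\Sigma\setminus\{0\}$ is a flat cone with three faces, and its total angle tends to zero as $A\to\infty$. Let $\gamma_0:[0,1]\to\Sigma\setminus\{0\}$ be a constant speed geodesic whose planar development is seen from the apex under a right angle. We fix $A$ so large that $\gamma_0$ passes from a face to the next at least $n$ times.

Let $\mathcal B$ be a small closed uniform ball around $\gamma_0$ in the space of $\R^4$-valued curves with the same endpoints. Then $\gamma_0$ is the unique minimizer of $\int_0^1|\dot\rho|^2$ among the $\Omega$-valued curves in $\mathcal B$. Indeed, the projection $\pi$ on the convex set $\Gamma$ maps $\Omega$ into $\Sigma$ and satisfies
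\[
|\dot\rho|^2\ge|(\pi\circ\rho)'|^2+|(\rho-\pi\circ\rho)'|^2,
\]
while $\pi\circ\rho$ develops to a planar curve with the same endpoints as the development of $\gamma_0$.

For small $\eps>0$, let $K$ consist of the unit vectors
\[
p_0=(0,1,0),\qquad p_i^\pm=(\eps Au_i,\,1-\eps,\,\pm b),\qquad\text{where } b^2=2\eps-(1+A^2)\eps^2.
\]
The class $\opt(x)$ consists of the points of $K$ that maximize $x\cdot p$. Moreover $|\nabla f|^2(x)=\kappa(x)+O(|x|)$ near the origin, where $\kappa(x):=\dist^2(0,\conv(\opt(x)))$. For $x\in\Omega$ the class contains a pair $p_i^+,p_i^-$, so $\kappa(x)=1-2\eps+O(\eps^2)$. For $x\notin\Omega$, the points $p_i^\pm$ in the class, if any, all have the same sign. Hence
\[
\kappa(x)\ge\min_{0\le\lambda\le1}\big((1-\lambda\eps)^2+\lambda^2b^2\big)=1-\frac\eps2+O(\eps^2).
\]
Set $\delta=\eps^{5/4}$ and $\gamma(t)=\eps^2\rho(t/\delta)$. Up to a positive factor and an additive constant, the action becomes
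\[
\int_0^1|\dot\rho|^2+U_\eps(\rho),\qquad U_\eps(x):=\eps^{-3/2}\big(|\nabla f|^2(\eps^2x)-1+2\eps\big).
\]
On bounded sets, $U_\eps\to0$ uniformly in $\Omega$, and $U_\eps\ge\eps^{-1/2}$ outside $\Omega$ for small $\eps$.

By lower semicontinuity, this functional has a minimizer $\rho_\eps$ in $\mathcal B$. Comparison with $\gamma_0$ shows that $\int|\dot\rho_\eps|^2\le\int|\dot\gamma_0|^2+o(1)$, and that the time spent by $\rho_\eps$ outside $\Omega$ tends to zero. By compactness and the uniqueness above, $\rho_\eps\to\gamma_0$ uniformly. For small $\eps$ the curve $\rho_\eps$ is thus interior to $\mathcal B$, and it gives a local minimizer of $I_{f_K}$.

Finally, for each passage of $\gamma_0$ through a face, fix a compact time interval of positive length on which $\gamma_0$ is interior to that face, say the $i$-th. For small $\eps$, at some time of this interval $\rho_\eps$ lies in $\Omega$ and satisfies $u_i\cdot z>u_j\cdot z$ for $j\ne i$. At that time the optimality class contains $p_i^\pm$ and no $p_j^\pm$ with $j\ne i$. So there is a shock between any two consecutive such times, and $\#S(\gamma)\ge n$.
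\end{ex}

\end{document}
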